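\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}

\title{Logarithmic Bounds for Nowhere Dense Attractors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Phi$ be a compact family of contracting similarities of the line whose
attractor $X$ is not a point.  We show that if $X$ has empty interior, then a
$\delta$-separated subset of $\Phi$ has at most $C(\log1/\delta)^M$ elements,
where $M$ depends only on the smallest ratio.  Hence $X$ contains an interval
whenever $\Phi$ has positive dimension.  Hochman obtained $\dim X=1$ under this
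hypothesis and left measure and interior open.  For maps of ratio $1/b$, the
best exponent lies between $b-2$ and $b-1$.  Our examples also give a negative
answer to Hochman's problem on infinite compact families.  A count of pairs
produces an approximate cube of maps; a digit construction turns the cube into
an interval.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Phi$ be a nonempty compact family of contracting similarities of $\R$.
Its attractor is the unique nonempty compact set $X$ with
\[
 X=\bigcup_{\varphi\in\Phi}\varphi(X).
\]
Thus $X$ contains a scaled copy of itself about the fixed point of each map.
How large can $\Phi$ be if $X$ contains no interval?

We identify $\varphi(x)=rx+t$ with the point $(r,t)$ of $\R^2$, which carries
the maximum norm.  The number $r$ is the ratio of $\varphi$, and $0<|r|<1$.
A set is $\delta$-separated if its distinct points are at distance at least
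$\delta$.  Let $N(A,\delta)$ be the largest size of a $\delta$-separated subset
of $A$.  Throughout, $0<\delta\leq1/2$.

\begin{theorem}\label{thm:main}
Let $\Phi$ be a compact family of contracting similarities of $\R$ with ratios
of modulus at least $\lambda>0$.  If the attractor has more than one point and
has empty interior, then there is a constant $C_\Phi$ such that
\[
 N(\Phi,\delta)\leq C_\Phi(\log1/\delta)^{5/\lambda^2}
\]
for every $\delta$.
\end{theorem}

Hochman proved that the attractor is a point or has dimension one when $\Phi$
has positive Hausdorff dimension \cite[Theorem~2]{Hochman}.  He conjectured the
same for uncountable $\Phi$.  He also asked whether dimension one can be
improved to positive measure or nonempty interior, and regarded these questions
as beyond the available methods \cite[Section~1.1]{Hochman}.
Theorem~\ref{thm:main} answers both for every family covered by his theorem,
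and for many families of dimension zero.

\begin{corollary}\label{cor:main}
\leavevmode
\begin{enumerate}
\item[(a)] If $\Phi$ has positive upper box dimension, and so in particular if
it has positive Hausdorff dimension, then its attractor is a point or is the
closure of its interior.
\item[(b)] Let $E\subset\R$ be nonempty, compact, and nowhere dense, and let
$0<\lambda\leq\Lambda<1$.  Let $S$ be the set of centers $x$ such that
$x+r(E-x)\subset E$ for some $r\in[\lambda,\Lambda]$.  Then
$N(S,\delta)\leq C(\log1/\delta)^{5/\lambda^2}$, with $C$ independent of
$\delta$.
\end{enumerate}
\end{corollary}

A power of the logarithm is the true threshold.  For an integer $b\geq3$ and a
nonempty compact set $T\subset\R$, put
\[
 \Phi_{b,T}=\{x\mapsto x/b+t:t\in T\}.
\]
Let $F_b(\delta)$ be the largest size of a $\delta$-separated set
$T\subset[0,1]$ for which the attractor of $\Phi_{b,T}$ has empty interior.

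\begin{theorem}\label{thm:sharp}
For each integer $b\geq3$, there are constants $c_b,C_b>0$ such that
\[
 c_b(\log1/\delta)^{b-2}\leq F_b(\delta)\leq C_b(\log1/\delta)^{b-1}
\]
for every $\delta$.  Moreover, for each $m\geq1$ there is an infinite compact
set $T$ with $N(T,\delta)\geq c_{b,m}(\log1/\delta)^m$ such that the attractor
of $\Phi_{b,T}$ has upper box dimension at most $\log(e(m+1))/\log b$.
\end{theorem}

Hochman asked whether the attractor of every infinite compact family is a point
or has dimension one \cite[Problem~1]{Hochman}.  The second statement shows
that it need not be.  For example, if $T=\{0,5^{-1},5^{-2},\ldots\}$, then the
attractor of $\Phi_{5,T}$ contains $T$ and has dimension at most
$\log4/\log5$.  One case of his question about interior is not settled here:
that of an uncountable family which obeys the bound in Theorem~\ref{thm:main}.

Our method has parallels in Menezes's treatment of cube skeletons with many
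centers \cite{Menezes}.  That paper counts pairs of endpoints, localizes to
cells to deal with small radii, and builds examples by the digit construction
of \cite{KNS,Thornton}, in which separate digit blocks of one radius meet
separate requirements.  Here we count pairs of maps at each scale and keep one
pair from each cell.  Repeating this step gives a cube of maps with edges of
very different lengths.  Each map in a long composition then carries several
digits, one for each edge, and these act at separate scales.  With enough
digits at every scale, the compositions fill an interval.  In \cite{Menezes}
the choice of a scale costs no logarithm.  Here each repetition costs one, and
Theorem~\ref{thm:sharp} shows that at most one of these losses is avoidable
for the families $\Phi_{b,T}$.

\section{Counting lemmas}

Put
\[
 L=\lfloor\log_2(1/\delta)\rfloor+1.
\]
Then $2^L\delta>1$, and $L$ is comparable to $\log1/\delta$.  We write $|A|$
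for the size of a finite set $A$.

\begin{lemma}[Pairs at one scale]\label{lem:pairs}
Let $0<\eta<1$, and let $A\subset\R^2$ be a $\delta$-separated set of diameter
at most $1$ with $|A|\geq2$.  There are a nonzero vector $v\in A-A$, a subset
$A'\subset A$, and points $p^*\in A$ for $p\in A'$ such that
\[
 |A'|\geq\frac{|A|}{2(5/\eta)^4L},
 \qquad
 |p^*-p-v|\leq\eta|v|\quad(p\in A'),
\]
and $A'$ is $|v|/\eta$-separated.
\end{lemma}

\begin{proof}
Let $A_0=A$, and let $A_i$ be a maximal $2^i\delta$-separated subset of
$A_{i-1}$ for $1\leq i\leq L$.  Then $|A_L|=1$.  Hence, for some $i$, the set
$D=A_{i-1}\setminus A_i$ has at least $(|A|-1)/L\geq|A|/(2L)$ points.  Put
$s=2^{i-1}\delta$.  The set $A_{i-1}$ is $s$-separated and $A_i$ is maximal, so
each $p\in D$ has a partner $p^*\in A_i$ with
\[
 s\leq|p^*-p|<2s.
\]

Cover $[-2s,2s]^2$ by at most $(5/\eta)^2$ square cells of side $\eta s$.
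There is a set $D'\subset D$ with $|D'|\geq(5/\eta)^{-2}|D|$ whose differences
$p^*-p$ all lie in one cell.  Let $v$ be one of these differences.  Then
$s\leq|v|<2s$, and $|p^*-p-v|\leq\eta|v|$ on $D'$.

Let $A'$ be a maximal $2s/\eta$-separated subset of $D'$.  The squares of side
$4s/\eta$ centered on $A'$ cover $D'$.  Each contains at most $(5/\eta)^2$
points of the $s$-separated set $D'$.  Thus $|A'|\geq(5/\eta)^{-2}|D'|$.
\end{proof}

For $\omega,\omega'\in\{0,1\}^m$, write $\omega<_l\omega'$ if the two words
agree in their first $l-1$ places, $\omega_l=0$, and $\omega'_l=1$.  Let
$0<\eps\leq1/2$.  A family $(p_\omega)_{\omega\in\{0,1\}^m}$ in $\R$ or $\R^2$
is an \emph{$\eps$-cube of dimension $m$}, with nonzero edges
$v_1,\ldots,v_m$, if
\[
 |p_{\omega'}-p_\omega-v_l|\leq\eps|v_l|
 \qquad\text{whenever }\omega<_l\omega'.
\]
Setting some places of $\omega$ equal to $0$ leaves an $\eps$-cube with the
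remaining edges.

The edges decrease quickly.  Indeed, for $l<m$ choose words with
$\omega<_l\omega'$ and $\omega'<_{l+1}\omega''$.  Then also
$\omega<_l\omega''$, so
$(1-\eps)|v_{l+1}|\leq|p_{\omega''}-p_{\omega'}|\leq2\eps|v_l|$.  Therefore
\begin{equation}\label{eq:edges}
 |v_{l+1}|\leq4\eps|v_l|.
\end{equation}

The next lemma is an approximate form of Szemer\'edi's cube lemma
\cite{Szemeredi}, and its proof follows the same induction.

\begin{lemma}[Cubes]\label{lem:cubes}
For $m\geq1$ and $0<\eps\leq1/2$, there is a constant $K(m,\eps)\geq2$ with the
following property.  If $A\subset\R^2$ is $\delta$-separated, has diameter at
most $1$, and satisfies
\[
 |A|\geq K(m,\eps)L^{m-1},
\]
then $A$ contains an $\eps$-cube of dimension $m$ whose edges lie in $A-A$.
\end{lemma}

\begin{proof}
For $m=1$, any two points will do.  Let $m\geq2$, put $\eta=\eps/8$, and take
\[
 K(m,\eps)=2(5/\eta)^4K(m-1,\eps/2).
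\]
Apply Lemma~\ref{lem:pairs}.  By induction, $A'$ contains an $(\eps/2)$-cube
$(q_\omega)$ of dimension $m-1$ with edges $v_1,\ldots,v_{m-1}\in A'-A'$.
Define
\[
 p_{\omega0}=q_\omega,
 \qquad
 p_{\omega1}=q_\omega^*,
 \qquad
 v_m=v.
\]
The cube condition for $l=m$ holds because $\eta\leq\eps$.  For $l<m$, the
separation of $A'$ gives $|v|\leq\eta|v_l|$.  Hence
\[
 |q_\omega^*-q_\omega|\leq2|v|\leq\frac{\eps}{4}|v_l|.
\]
Replacing two points of the smaller cube by their partners therefore adds at
most $\eps|v_l|/2$ to the error at level $l$.
\end{proof}

\section{Intervals from cubes}

We use two standard facts about attractors; see \cite{Hutchinson} and
\cite[Section~1.1]{Hochman}.  The attractor of $\Phi$ consists of the limits
\[
 \lim_{n\to\infty}\varphi_0\varphi_1\cdots\varphi_n(0),
 \qquad \varphi_k\in\Phi,
\]
where juxtaposition means composition.  It lies in every nonempty compact set
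that each map of $\Phi$ sends into itself.

Kakeya observed that the subsums of a convergent series with nonincreasing
positive terms fill an interval if no term exceeds the sum of the later ones
\cite{Kakeya}.  We need a version for compositions, where changing one digit
slightly changes the effect of the others.

\begin{lemma}[Digits for an interval]\label{lem:interval}
Let $0<\rho<1$ and $0<\eps<\rho^2/4$, and let $m$ satisfy
\begin{equation}\label{eq:enough}
 (1-\eps)^2m\rho(1+\rho)\geq1+\eps.
\end{equation}
Let $(g_\omega)_{\omega\in\{0,1\}^m}$ be contracting similarities whose ratios
$r_\omega$ have one sign, and let $Y$ be their attractor.  Suppose that there
are nonzero numbers $d_1,\ldots,d_m$ with the following properties.
\begin{enumerate}
\item[(i)] For every $y\in Y$, the points $g_\omega(y)$ form an $\eps$-cube
with edges $d_1,\ldots,d_m$.
\item[(ii)] For every $\omega$,
\[
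 \left|\log\frac{|r_\omega|}{\rho}\right|\leq\frac{\eps}{H},
 \qquad\text{where}\quad
 H=2+\frac{\log(|d_1|/|d_m|)}{\log(1/\rho)}.
\]
\end{enumerate}
Then $Y$ has nonempty interior.
\end{lemma}

\begin{proof}
Consider arrays $\sigma=(\sigma_{k,l})$ of zeros and ones, indexed by the
places $(k,l)$ with $k\geq0$ and $1\leq l\leq m$.  Write $\sigma_k$ for row
$k$, and set
\[
 \pi(\sigma)=\lim_{n\to\infty}g_{\sigma_0}g_{\sigma_1}\cdots g_{\sigma_n}(0).
\]
The map $\pi$ is continuous in the product topology, and its image is $Y$.
Given arrays $\sigma$ and $\tau$, put
\[
 R_k=r_{\sigma_0}\cdots r_{\sigma_{k-1}},
 \qquad
 y_k=\pi(\tau_{k+1},\tau_{k+2},\ldots)\in Y,
\]
with $R_0=1$.  Replacing the rows of $\tau$ by those of $\sigma$ one at a time
gives
\begin{equation}\label{eq:telescope}
 \pi(\tau)-\pi(\sigma)
 =\sum_{k\geq0}R_k\bigl(g_{\tau_k}(y_k)-g_{\sigma_k}(y_k)\bigr).
\end{equation}

Let $s\in\{\pm1\}$ be the common sign of the ratios.  At the place $(k,l)$,
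call the entry $1$ \emph{high} if $s^kd_l>0$, and call the entry $0$ high
otherwise.  The other entry is \emph{low}.  Suppose that $\sigma_k$ and
$\tau_k$ first differ in column $l$.  By (i), term $k$ of \eqref{eq:telescope}
is positive if $\tau_{k,l}$ is high and negative if it is low.  Its modulus
lies between $(1-\eps)|R_kd_l|$ and $(1+\eps)|R_kd_l|$.

Give $(k,l)$ the weight
\[
 w(k,l)=\rho^k|d_l|.
\]
By \eqref{eq:edges},
\begin{equation}\label{eq:row}
 w(k,l')<\rho^2w(k,l)\qquad(l'>l).
\end{equation}
Put $0$ in each of the finitely many places of weight greater than $|d_m|$.
List the other places as $\alpha_1,\alpha_2,\ldots$ in order of nonincreasing
weight.

Let $u$ be a choice of entries at $\alpha_1,\ldots,\alpha_n$, where $n\geq0$.
Complete it to an array $u^-$ with low entries and to an array $u^+$ with high
entries.  By \eqref{eq:telescope}, $\pi(u^-)<\pi(u^+)$.  Define
\[
 I(u)=[\pi(u^-),\pi(u^+)].
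\]
Let $u_0$ and $u_1$ extend $u$ by the low and the high entry at $\alpha_{n+1}$,
respectively.  We claim that
\begin{equation}\label{eq:overlap}
 \pi(u_0^+)\geq\pi(u_1^-).
\end{equation}

Apply \eqref{eq:telescope} with $\tau=u_0^+$ and $\sigma=u_1^-$.  These arrays
differ exactly at $\alpha_{n+1},\alpha_{n+2},\ldots$.  The array $\tau$ is low
at the first of these places and high at the rest.  Write
$\alpha_{n+1}=(j,i)$ and $W=w(j,i)$.  The arrays agree at every place of weight
greater than $W$.  In row $j$ they therefore first differ in column $i$, so
term $j$ is at least
\[
 -(1+\eps)|R_jd_i|.
\]
All other terms are nonnegative.

For each column $l$, let $k_l$ be the least $k$ such that $(k,l)$ is listed
after $\alpha_{n+1}$.  If $k_l=0$, then $w(k_l,l)\geq|d_m|\geq W$.  If
$k_l\geq1$, then $w(k_l-1,l)\geq W$.  In either case,
\[
 \rho W\leq w(k_l,l)\leq W,
 \qquad
 \rho^2W\leq w(k_l+1,l)\leq W.
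\]
Consider the $2m$ places $(k_l,l)$ and $(k_l+1,l)$, all of which are listed
after $\alpha_{n+1}$.  By \eqref{eq:row}, they lie in distinct rows, none of
which is row $j$.  Also by \eqref{eq:row}, any earlier place in one of these
rows has weight greater than $W$.  Each of the $2m$ places is thus the first
place in its row at which $\sigma$ and $\tau$ differ.

For such a place $(k,l)$,
\[
 \rho^2\frac{|d_m|}{|d_1|}
 \leq\rho^{k-j}
 =\frac{w(k,l)}{W}\cdot\frac{|d_i|}{|d_l|}
 \leq\frac{|d_1|}{|d_m|}.
\]
Hence $|k-j|\leq H$, and (ii) gives
\[
 |R_k|\geq e^{-\eps}\rho^{k-j}|R_j|\geq(1-\eps)\rho^{k-j}|R_j|.
\]
Term $k$ is therefore at least $(1-\eps)^2|R_jd_i|\,w(k,l)/W$.  The $2m$ terms
sum to at least
\[
 (1-\eps)^2m(\rho+\rho^2)|R_jd_i|.
\]
Now \eqref{eq:overlap} follows from \eqref{eq:enough}.

The intervals $I(u_0)$ and $I(u)$ have the same left endpoint, while $I(u_1)$
and $I(u)$ have the same right endpoint.  So \eqref{eq:overlap} gives
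\[
 I(u)\subset I(u_0)\cup I(u_1).
\]
Given $x\in I(\varnothing)$, we can thus choose the entries one after another
so that $x\in I(u)$ at every stage.  Let $\sigma$ be the resulting array.  Both
endpoints of these intervals tend to $\pi(\sigma)$, so $x=\pi(\sigma)\in Y$.
Hence $Y$ contains the nondegenerate interval $I(\varnothing)$.
\end{proof}

\section{The upper bound}

When all maps have the same ratio, the two lemmas combine directly.

\begin{proposition}\label{prop:equal}
For each integer $b\geq3$, there is a constant $C_b$ such that
$F_b(\delta)\leq C_b(\log1/\delta)^{b-1}$.
\end{proposition}

\begin{proof}
Take $\rho=1/b$, $m=b$, and $\eps=1/(5b^2)$.  Then $\eps<\rho^2/4$, and
\[
 (1-\eps)^2m\rho(1+\rho)\geq1+\frac1b-3\eps\geq1+\eps.
\]
Suppose that $T\subset[0,1]$ is $\delta$-separated and
$|T|\geq K(b,\eps)L^{b-1}$.  By Lemma~\ref{lem:cubes}, $\Phi_{b,T}$ contains an
$\eps$-cube $(g_\omega)$ of dimension $b$.  Its edges have the form $(0,d_l)$.
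The differences $g_{\omega'}(y)-g_\omega(y)$ do not depend on $y$, so condition
(i) of Lemma~\ref{lem:interval} holds.  Condition (ii) holds because every
ratio equals $\rho$.  The attractor of the cube thus contains an interval, and
so does the attractor of $\Phi_{b,T}$.
\end{proof}

In general, two distinct maps may agree at the point where we evaluate them.
We therefore keep two evaluation points available.  A similarity is determined
by its two values, just as a center and a radius are determined by two
endpoints.

\begin{proposition}\label{prop:general}
Under the hypotheses of Theorem~\ref{thm:main}, put
$m=\lceil2/\lambda^2\rceil$.  There is a constant $C$, independent of $\delta$,
such that
\[
 N(\Phi,\delta)\leq CL^{2m-1}.
\]
\end{proposition}

\begin{proof}
Let $X$ be the attractor, and let $\Lambda<1$ be the largest modulus of a ratio
in $\Phi$.  By compactness, it is enough to fix $\varphi\in\Phi$ and prove the
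bound for some neighborhood of $\varphi$ in $\Phi$.  The constants below may
depend on $\Phi$ and $\varphi$, but not on $\delta$.

Let $z_0$ be the fixed point of $\varphi$.  Since $X$ is not a point, some
$\psi\in\Phi$ moves $z_0$.  Let $\chi_0$ be the identity, and let
$\chi_1=\psi$.  For $i\in\{0,1\}$, let $y_i$ be the fixed point of
$\varphi\chi_i$.  Then $\chi_0(y_0)=z_0$, and $z_1=\chi_1(y_1)$ is the fixed
point of $\psi\varphi$.  As $\psi\varphi(z_0)\neq z_0$, we have $z_1\neq z_0$.

For $v=(r,t)\in\R^2$, write $v[x]=rx+t$, so that $|v[x]|\leq(1+|x|)|v|$.  Since
$z_0\neq z_1$, there is a $\kappa\in(0,1]$ such that
\begin{equation}\label{eq:two}
 \max\{|v[z_0]|,|v[z_1]|\}\geq\kappa|v|\qquad(v\in\R^2).
\end{equation}
Set
\[
 Z=1+\max\{|z_0|,|z_1|\},
 \qquad
 \eps=\frac{\lambda^4}{10}.
\]
Choose $\eta\in(0,1/2]$ so small that $\theta=\eta Z/(1-\Lambda)$ satisfies
\begin{equation}\label{eq:eta}
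 \theta+\eta(Z+1)\leq\kappa\eps.
\end{equation}
In particular, $\theta\leq1$.  Choose $H_0\geq1$ such that, for every $\delta$,
\begin{equation}\label{eq:horizon}
 2+\frac{\log(Z/(\kappa\delta))}{\log(1/\Lambda)}\leq H_0L.
\end{equation}

Let $A$ be a $\delta$-separated set of maps in $\Phi$ within distance $\eta$ of
$\varphi$.  Its diameter is at most $1$.  Cover $(-1,1)$ by at most $C_1L$
intervals of length $\lambda\eps/(H_0L)$.  One of them contains the ratios of
at least $|A|/(C_1L)$ maps in $A$.  Suppose that
\[
 |A|\geq C_1K(2m-1,\eta)L^{2m-1}.
\]
By Lemma~\ref{lem:cubes}, the maps with ratios in this interval contain an
$\eta$-cube of dimension $2m-1$, whose edges have norms in $[\delta,1]$.

By \eqref{eq:two}, there is an $i\in\{0,1\}$ such that at least $m$ edges $v$
satisfy $|v[z_i]|\geq\kappa|v|$.  Keep $m$ such edges and set the other places
equal to $0$.  We obtain an $\eta$-cube $(\varphi_\omega)$ of dimension $m$
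with edges $v_1,\ldots,v_m$.  Define
\[
 g_\omega=\varphi_\omega\chi_i,
 \qquad
 d_l=v_l[z_i].
\]
Then
\begin{equation}\label{eq:sizes}
 \kappa\delta\leq\kappa|v_l|\leq|d_l|\leq Z.
\end{equation}
Each $g_\omega$ sends $X$ into itself, so their attractor $Y$ lies in $X$.  We
check the hypotheses of Lemma~\ref{lem:interval}.

First,
\[
 |g_\omega(y_i)-y_i|=|(\varphi_\omega-\varphi)[z_i]|\leq\eta Z.
\]
Since $\Lambda\theta+\eta Z=\theta$, each $g_\omega$ sends
$[y_i-\theta,y_i+\theta]$ into itself.  This interval therefore contains $Y$.
Let $y\in Y$ and $x=\chi_i(y)$.  Then $|x-z_i|\leq\theta$ and
$1+|x|\leq Z+1$.  If $\omega<_l\omega'$, then \eqref{eq:eta} and
\eqref{eq:sizes} give
\begin{align*}
 |g_{\omega'}(y)-g_\omega(y)-d_l|
 &\leq|(\varphi_{\omega'}-\varphi_\omega-v_l)[x]|+|v_l[x]-v_l[z_i]|\\
 &\leq\bigl(\eta(Z+1)+\theta\bigr)|v_l|
 \leq\eps|d_l|.
\end{align*}
This is condition (i).

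Let $\rho$ be the modulus of the ratio of $g_{0\cdots0}$, so that
$\lambda^2\leq\rho\leq\Lambda$.  The ratios of the $\varphi_\omega$ have
modulus at least $\lambda$ and differ by at most $\lambda\eps/(H_0L)$.  They
therefore have one sign, and the logarithms of their moduli differ by at most
$\eps/(H_0L)$.  The same is true of the ratios of the $g_\omega$.  By
\eqref{eq:horizon} and \eqref{eq:sizes}, $H\leq H_0L$.  This gives condition
(ii).

Finally, $\eps<\rho^2/4$, and $m\rho\geq2$ gives
\[
 (1-\eps)^2m\rho(1+\rho)\geq2(9/10)^2\geq1+\eps.
\]
Lemma~\ref{lem:interval} now puts an interval in $Y\subset X$, contrary to the
hypothesis.  Hence $|A|<C_1K(2m-1,\eta)L^{2m-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In Proposition~\ref{prop:general}, the exponent satisfies
$2m-1\leq4/\lambda^2+1\leq5/\lambda^2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
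For (a), compactness bounds the moduli of the ratios away from zero.  There is
also an $s>0$ such that $N(\Phi,\delta)\geq\delta^{-s}$ for arbitrarily small
$\delta$.  By Theorem~\ref{thm:main}, the attractor $X$ is a point or contains
an open interval $J$.  In the second case, write any $x\in X$ as
$\lim\varphi_0\cdots\varphi_n(0)$.  The open intervals
$\varphi_0\cdots\varphi_n(J)$ lie in $X$ and converge to $x$.

For (b), assume that $S$ has at least two points.  Let $\Phi$ consist of the
similarities with ratio in $[\lambda,\Lambda]$ that send $E$ into itself.  This
family is compact.  Its attractor lies in $E$ and contains $S$, the set of
fixed points of its maps.  So Theorem~\ref{thm:main} applies.  The fixed point
$t/(1-r)$ is a Lipschitz function of $(r,t)\in\Phi$, and the bound passes from
$\Phi$ to $S$.
\end{proof}

\section{The lower bound}

The examples allow each map only a bounded number of digits.  With
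$\N=\{1,2,\ldots\}$ and $b^{-\infty}=0$, put
\[
 T_m=\{b^{-l_1}+\cdots+b^{-l_m}:l_1,\ldots,l_m\in\N\cup\{\infty\}\}.
\]
This set is infinite and compact.  Let $X_m$ be the attractor of
$\Phi_{b,T_m}$.

\begin{proposition}\label{prop:lower}
Let $b\geq3$ and $m\geq1$ be integers.  Then
\[
 N(T_m,\delta)\geq c_{b,m}(\log1/\delta)^m,
 \qquad
 \overline{\dim}_{\mathrm B}X_m
 \leq\frac{\log(e(m+1))}{\log b},
\]
for some $c_{b,m}>0$.  For $m=1$, the dimension is at most $\log4/\log b$.  If
$m\leq b-2$, then $X_m$ has empty interior.
\end{proposition}

\begin{proof}
The choices $1\leq l_1<\cdots<l_m\leq n$ give $\binom nm$ distinct multiples of
$b^{-n}$ in $T_m$.  Taking $n=\lfloor\log_b(1/\delta)\rfloor$ proves the first
bound for small $\delta$.  For the remaining $\delta$, use
$N(T_m,\delta)\geq1$ and decrease the constant.

Each $x\in X_m$ has the form
\[
 x=\sum_{k\geq0}\sum_{i=1}^mb^{-k-l_{k,i}},
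 \qquad l_{k,i}\in\N\cup\{\infty\}.
\]
Fix $n\geq1$, and let $x_n$ be the sum of the terms with $k+l_{k,i}\leq n$.
These terms have $k<n$, so there are at most $mn$ of them.  Thus
\[
 x_n=\sum_{j=1}^nu_jb^{-j},
 \qquad
 \sum_{j=1}^nu_j\leq mn,
\]
with integers $u_j\geq0$.  The other terms with $k<n$ sum to at most
$mnb^{-n-1}$, and the terms with $k\geq n$ sum to at most $mb^{-n}$.  Hence
\[
 0\leq x-x_n\leq2mnb^{-n}.
\]
The number of possible vectors $(u_j)$ is
\[
 \binom{(m+1)n}{n}\leq(e(m+1))^n,
\]
and it is at most $4^n$ when $m=1$.  Each vector accounts for at most $2mn$
intervals of length $b^{-n}$ in a cover of $X_m$.  Both dimension bounds
follow.

Let $s(q)$ be the sum of the base-$b$ digits of an integer $q\geq0$.  This
function is subadditive.  We have $\lfloor b^nx\rfloor=b^nx_n+q$ with
$0\leq q\leq2mn$, so
\[
 s(\lfloor b^nx\rfloor)\leq mn+O(\log(n+1))
 \qquad(x\in X_m).
\]
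On the other hand, consider the positive numbers whose digits are eventually
$0$ in the square positions and $b-1$ in all other positions.  They are dense
in $(0,\infty)$, and each satisfies $s(\lfloor b^nx\rfloor)/n\to b-1$.  If
$m\leq b-2$, none of them belongs to $X_m$.  Since $X_m\subset[0,\infty)$, its
interior is empty.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Proposition~\ref{prop:equal} gives the upper bound.  For the lower bound, let
$T$ be a largest $\delta$-separated subset of $T_{b-2}\subset[0,1]$.  The
attractor of $\Phi_{b,T}$ lies in $X_{b-2}$, so Proposition~\ref{prop:lower}
applies.  The same proposition gives the last statement with $T=T_m$.
\end{proof}

\section{Remarks and related work}

The growth of $N(\Phi,\delta)$ is used only to find a cube.  An uncountable
compact family contains binary trees of every height, but different branches
may split at unrelated scales, whereas Lemma~\ref{lem:interval} needs one scale
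for each level.  This is why our proof does not reach every uncountable family.
We also do not know the exact order of $F_b(\delta)$.

Hochman derived his conjecture on dimension from the exact overlaps conjecture
\cite[Theorem~1]{Hochman}.  A recent preprint announces a dimension formula
that contains the latter \cite{OpenAI}.  That route gives dimension one for
uncountable families, but it does not give positive measure or an interval.
Nothing above depends on it.

Furstenberg and Weiss \cite{FurstenbergWeiss} and Pach, Solymosi, and Tardos
\cite{PST} find subtrees that branch at common levels inside large subsets of
trees; Lemma~\ref{lem:cubes} is a metric relative of their results.  The
overlap condition \eqref{eq:overlap} plays the role that thickness plays for
Newhouse \cite{Newhouse} and Astels \cite{Astels}.  Feng and Wu obtain interior
for finite sums of sets that are thick at every scale \cite{FengWu}.  Our
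hypothesis concerns a single value of $\delta$, and composition supplies the
other scales.  Kittle and Kogler prove absolute continuity of self-similar
measures whose entropy is large compared with the separation rate of long
compositions \cite{KittleKogler}; we assume no separation of compositions.
Other problems about scaled copies with many centers are collected in
\cite{Keleti}.

\end{document}
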